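# Conical stochastic maximal regularity with rough gradient noise: the optimal range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove maximal regularity in the weighted tent spaces $T^p_\beta$ for divergence form SPDEs with gradient noise. All coefficients are merely bounded and measurable in $(\omega,t,x)$. The estimate holds for $\beta\ge0$ and $n/(n+\beta)<p<\infty$, and this range is optimal. The classical stochastic parabolicity condition suffices if $p\le2$ or if the noise is divergence free. For $p>2$ and general noise we use a $p$-dependent condition, and we show that its constant is the best dimension-free one.

## 1. Introduction

Let $W=(W^k)_{k\ge1}$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. We study the real scalar equation
$$du=\operatorname{div}(a\nabla u+F)\,dt+(\sigma\nabla u+g)\,dW\quad\text{on }\mathbb R_+\times\mathbb R^n,\qquad u(0)=0. \tag{1}$$
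Here $a$ is an $n\times n$ matrix, not necessarily symmetric, $\sigma\xi=(\sigma^k\cdot\xi)_{k}\in\ell^2$, and $G=(F,g)$ takes values in $\mathbb R^n\times\ell^2$. All of these are progressively measurable functions of $(\omega,t,x)$. We assume $|a\xi|,|\sigma\xi|\le\Lambda|\xi|$ and the classical stochastic parabolicity condition
$$2a\xi\cdot\xi-|\sigma\xi|^2\ge\lambda|\xi|^2,\qquad\lambda>0. \tag{SP}$$
We take $G\in L^2(\Omega\times(0,T)\times\mathbb R^n)$ for all $T<\infty$. Then (1) has a unique variational solution $u\in L^2(\Omega;C([0,T];L^2)\cap L^2(0,T;H^1))$, which depends continuously on $G$ [LR].

For $0<p<\infty$ and $\beta\in\mathbb R$ put
$$\|f\|_{T^p_\beta}^p=\int_{\mathbb R^n}\Big(\int_0^\infty\langle|f(t)|^2\rangle_{B(x,\sqrt t)}\frac{dt}{t^\beta}\Big)^{p/2}dx,$$
where $\langle\cdot\rangle_B$ is the average over $B$. *Conical stochastic maximal regularity* is the estimate
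$$\mathbb E\|\nabla u\|_{T^p_\beta}^p\le C\,\big(\mathbb E\|F\|_{T^p_\beta}^p+\mathbb E\|g\|_{T^p_\beta}^p\big). \tag{2}$$

### Known results

Auscher, van Neerven and Portal [AvNP] proved (2) for $1\le p<\infty$ and $\beta>0$, with $a=a(x)$ deterministic, $F=0$ and $\sigma=0$. After work of Portal and Veraar [PV], the strongest stochastic result I know is due to Auscher and Portal [AP]. They prove (2), together with well-posedness, for $1<p<\infty$, $\beta=0$ and $a=a(\omega,t,x)$, again with $\sigma=0$. For deterministic equations there is an extensive weighted theory, due to Hou [Hou] and to Auscher, Hou, Lorist and Rosén [AHLR].

For bounded measurable $\sigma\ne0$, the known gradient estimates are in Lebesgue spaces. They comprise higher moments of the energy [GHV] and Meyers-type estimates with exponents close to $2$ ([BeV], [Ag, Theorem A.1]).

The method of [AP] subtracts a solution of the stochastic heat equation and applies the Aronson–Nash theory pathwise to the remainder. When $\sigma\neq0$ the remainder still solves an SPDE. Hölder continuity for such equations with rough $\sigma$ is listed as an open problem in [ASV, §1.2].

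### New results

For $p>2$ we say that $(\mathrm{SP}_p)$ holds if $\sigma=\sigma_0+\sigma_1$, where both parts are progressively measurable and bounded by $\Lambda$, $\operatorname{div}\sigma_0^k=0$ in distributions for every $k$, and
$$2a\xi\cdot\xi-|\sigma\xi|^2-(p-2)|\sigma_1\xi|^2\ge\lambda|\xi|^2.$$
For divergence-free noise this is just (SP). For arbitrary noise it holds if $2a\xi\cdot\xi-(p-1)|\sigma\xi|^2\ge\lambda|\xi|^2$. Conditions of this type are known from the study of moments of the energy [BrV, GHV].

**Theorem A.** *Let $\beta\ge0$ and $\frac n{n+\beta}<p<\infty$. Assume (SP) if $p\le2$, and $(\mathrm{SP}_p)$ if $p>2$. Then (2) holds with $C=C(n,p,\beta,\lambda,\Lambda)$. If $\beta>0$, the same bound holds for $\mathbb E\|t^{-1/2}u\|^p_{T^p_\beta}$.*

**Theorem B.**

1. *If $\beta<0$, or if $\beta\geq 0$ and $p\le\frac n{n+\beta}$, then (2) fails for $a=I$, $\sigma=0$, $F=0$.*
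2. *There are numbers $c_n\in(0,1)$ with $c_n\to1$ and the following property. Let $p>2$, $\beta\in\mathbb R$ and $1\le\mu<1+c_n(p-2)$. Then there are bounded coefficients on $\mathbb R^n$ and $\lambda>0$ with $2a\xi\cdot\xi-\mu|\sigma\xi|^2\ge\lambda|\xi|^2$ for which (2) fails, even with $F=0$.*

So, in every dimension, (SP) alone implies (2) exactly when $\beta\ge0$ and $n/(n+\beta)<p\le2$. For $p>2$, the factor $p-1$ cannot be replaced by a smaller one independent of $n$.

Theorem A contains the main theorem of [AvNP], and the estimate (2) of [AP] for adapted coefficients and data. The main novelty is gradient noise with no regularity, allowed up to the parabolicity threshold. To my knowledge, the optimal range below $p=1$ is new even for $\sigma=0$.

As in [AvNP], the map $G\mapsto\nabla u$ extends by density to all progressively measurable $G\in L^p(\Omega;T^p_\beta)$. We do not discuss uniqueness of weak solutions for data outside $L^2$.

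**Corollary C.** *Let $p,\beta$ be as in Theorem A, and let $a$ be bounded with $a\xi\cdot\xi\ge\lambda_0|\xi|^2$. Let $b:\mathbb R^n\to\ell^2$ be $L$-Lipschitz, with $b(0)=0$ and $\max(1,p-1)L^2<2\lambda_0$. Then the variational solution of*
$$du=\operatorname{div}(a\nabla u)\,dt+b(\nabla u)\,dW,\qquad u(0)=u_0\in L^2(\mathbb R^n),$$
*satisfies $\mathbb E\|\nabla u\|^p_{T^p_\beta}\le C\|\nabla e^{t\Delta}u_0\|^p_{T^p_\beta}$.*

In [AvNP, §6], $L$ had to be smaller than the inverse of an unspecified operator norm. For $1<p<\infty$ and $0\le\beta<1$, Littlewood–Paley theory bounds the right side above by $C\|(-\Delta)^{\beta/2}u_0\|_{L^p}^p$.

*Proof of Corollary C.* The solution exists by monotonicity [LR]. Put $\sigma\xi=b(\nabla u)(\nabla u\cdot\xi)/|\nabla u|^2$, with $\sigma=0$ where $\nabla u=0$. Then $|\sigma\xi|\le L|\xi|$. The function $u-e^{t\Delta}u_0$ solves (1) with $F=(a-I)\nabla e^{t\Delta}u_0$ and $g=\sigma\nabla e^{t\Delta}u_0$. Apply Theorem A. ∎

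### Method

We use no kernel bounds and no Hölder estimates for (1). For $p<2$ we apply Itô's formula to a function of the solution and of an adapted barrier built from the data. We then convert the resulting weighted energy bound into a square function bound, in the spirit of Stein's proof of the Littlewood–Paley inequality [St, Ch. IV]. For $p>2$ and $\beta=0$ we first smooth the data by damping low frequencies. This device is borrowed from data assimilation [AOT].

## 2. Preliminaries

Write $P_t=e^{t\Delta}$, $k_t$ for its kernel, and $\mathcal M$ for the Hardy–Littlewood maximal operator. We often use $k_s\le(t/s)^{n/2}k_t$ for $s\le t$. The norm of $L^q(\Omega\times\mathbb R^n)$ is $\|\cdot\|_q$. Put
$$\mathcal Af(x)=\Big(\int_0^\infty\langle|f|^2\rangle_{B(x,\sqrt t)}dt\Big)^{1/2},\qquad \mathcal Sf=\Big(\int_0^\infty P_t|f(t)|^2dt\Big)^{1/2},\qquad [\![f]\!]=\|\mathcal Af\|_p .$$

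We use two standard facts.

* **Change of aperture** [CMS]. Replacing $\sqrt t$ by $\kappa\sqrt t$ in $\mathcal A$ gives an equivalent quasi-norm for $0<p<\infty$, with constants polynomial in $\kappa^{\pm1}$. Summing over annuli gives $\|\mathcal Sf\|_p\simeq[\![f]\!]$. The same holds with $P_{\kappa t}$ in place of $P_t$.
* **Lenglart's inequality** [RY, Proposition IV.4.7]. Let $X,Y$ be continuous adapted processes starting at $0$, with $Y$ increasing. Suppose $0\le X\le Y+M$ for a continuous local martingale $M$ starting at $0$. Then $\mathbb E\sup X^\theta\le C_\theta\,\mathbb E\sup Y^\theta$ for $0<\theta<1$.

### Reductions

Truncate $G$, and use $L^2$ continuity and Fatou's lemma. It then suffices to prove Theorem A on a finite interval $[0,T]$, for $G$ bounded, supported in a fixed ball and vanishing for $t\le\delta$. Here $\delta>0$, and the constants must not depend on these truncations.

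From now on, time integrals and suprema are over $[\delta,T]$, and functions are extended by zero outside this interval. Put $U=t^{-\beta/2}u$, and rename $t^{-\beta/2}G$ as $G$. Then
$$dU=\Big[\operatorname{div}(a\nabla U+F)-\frac\beta{2t}U\Big]dt+(\sigma\nabla U+g)\,dW,\qquad U(\delta)=0. \tag{3}$$
Let $X=|\nabla U|$ if $\beta=0$, and $X=(|\nabla U|^2+U^2/t)^{1/2}$ if $\beta>0$. We must prove
$$[\![X]\!]\lesssim[\![G]\!]. \tag{4}$$
By (SP) and Young's inequality,
$$-(a\xi+F)\cdot\xi+\tfrac12|\sigma\xi+g|^2\le-\tfrac\lambda4|\xi|^2+C|G|^2. \tag{5}$$

### Two lemmas

**Lemma 1 (Itô's formula).** *Let $U$ be adapted with paths in $C_tL^2\cap L^2_tH^1$. Let $dU=(\operatorname{div}\mathbf F+f)dt+\mathbf g\,dW$, with $\mathbf F,f,\mathbf g\in L^2_{t,y}$ almost surely. Let $h$ be an adapted field, uniformly Lipschitz in $(t,y)$, with values in a compact interval $I$. Let $\Phi\in C^2(\mathbb R\times I)$ satisfy*
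$$|\Phi|+|\Phi_h|\le Cu^2,\qquad|\Phi_u|+|\Phi_{uh}|\le C|u|,\qquad|\Phi_{uu}|\le C.$$
*Then*
$$d\!\int\!\Phi(U,h)\,dy=\int\!\Big[\Phi_h\partial_th-\mathbf F\cdot(\Phi_{uu}\nabla U+\Phi_{uh}\nabla h)+f\Phi_u+\tfrac12\Phi_{uu}|\mathbf g|^2\Big]dy\,dt+\Big(\int\!\Phi_u\mathbf g\,dy\Big)dW.$$

*Proof.* This is the usual mollification argument; compare [Kr]. Mollify the equation in $y$. For fixed $y$, apply the finite-dimensional Itô formula to $\Phi(U^\varepsilon(t,y),h(t,y))$. Integrate in $y$, using the stochastic Fubini theorem, and integrate by parts.

Almost surely, $U^\varepsilon\to U$ in $C_tL^2\cap L^2_tH^1$, and the mollified data converge in $L^2$. The bounds on $\Phi$ and dominated convergence give convergence of each Lebesgue integral. They also give convergence of the stochastic integrand in $L^2_t$. ∎

Taking $\Phi=u^2$ and using (5) proves (4) for $p=2$.

**Lemma 2.** *Let $1<q<\infty$. For progressively measurable $f$ and $\gamma$, with values in $\mathbb R^n$ and $\ell^2$ respectively,*
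$$\Big\|\sup_t\Big|\int_\delta^t\operatorname{div}P_sf_s\,ds+\int_\delta^tP_s\gamma_s\,dW_s\Big|\Big\|_q\lesssim\Big\|\Big(\int\big(P_s(|f_s|+|\gamma_s|)\big)^2ds\Big)^{1/2}\Big\|_q .$$

*Proof.* For the stochastic integral, apply the Burkholder–Davis–Gundy (BDG) inequality at each $x$.

For the other term, fix $\omega$ and argue as in Cotlar's inequality. Put $\phi_s=P_sf_{2s}$, so that $|\phi_s|\lesssim P_{2s}|f_{2s}|$, and put $V=(\int|\phi_s|^2ds)^{1/2}$. It suffices to bound $\sup_t|I_t|$ by $V$ in $L^q(\mathbb R^n)$, where $I_t=\int_0^t\operatorname{div}P_s\phi_s\,ds$.

Duality and the Littlewood–Paley inequality for $(\int_0^\infty|\nabla P_s\psi|^2ds)^{1/2}$ give $\|I_\infty\|_{L^q}\lesssim\|V\|_{L^q}$. Next,
$$I_t=I_\infty-P_tI_\infty+\int_0^t\operatorname{div}P_{t+s}\phi_s\,ds+\int_t^\infty\operatorname{div}(P_{t+s}-P_s)\phi_s\,ds.$$
We have $|\nabla k_{t+s}|\lesssim t^{-1/2}k_{4t}$ for $s\le t$, and $|\nabla k_{t+s}-\nabla k_s|\lesssim ts^{-3/2}k_{4s}$ for $s\ge t$. By Cauchy–Schwarz in $s$,
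$$\sup_t|I_t|\lesssim\mathcal MI_\infty+\mathcal MV+\Big(\int(\mathcal M\phi_s)^2ds\Big)^{1/2}.$$
The Fefferman–Stein vector-valued maximal inequality finishes the proof. ∎

## 3. Proof of Theorem A for $p<2$

### 3.1. A weighted energy estimate

If $p>1$, put $r=p$ and $\nu=p/2$. If $p\le1$, then $\beta>n(1-p)/p$. In that case choose $r\in(1,2)$ near $1$ and $\nu\in[p/2,p)$ near $p$ so that $r\beta>n(r-p)/\nu$. In both cases put
$$q=p/\nu\in(1,2],\qquad\alpha=(r-p)/\nu\ge0.$$
Then $r\beta-\alpha n\ge0$, with strict inequality when $\beta>0$.

**Proposition 3.** *Let $A=\mathcal AG$. There is $K\ge1$, depending only on $n,p,\beta,\lambda,\Lambda$, such that $Z=\big(U^2+(P_{Kt}A^\nu)^{2/\nu}\big)^{1/2}$ satisfies*
$$\mathbb E\iint Z^{p-2}X^2\,dy\,dt\lesssim[\![G]\!]^p,$$
*with the convention $\infty\cdot0=0$.*

*Proof.* **Step 1: the barrier.** For $\eta>0$ define
$$A_t(x)^2=\int_\delta^t\langle|G(s)|^2\rangle_{B(x,\sqrt s)}ds,\qquad f_t=(\eta^2+A_t^2)^{\nu/2},\qquad H=P_{Kt}f_t,\qquad h=H^{1/\nu}.$$
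The field $h$ is adapted, bounded, Lipschitz and at least $\eta$. The function $f_t-\eta^\nu$ has compact support, increases in $t$ and lies between $0$ and $A^\nu$. Also
$$\partial_tH=K\Delta H+P_{Kt}\partial_tf_t\ge K\Delta H. \tag{6}$$
We claim that, for each $\omega$,
$$\frac{\partial_tH}H\ge K\frac{|\nabla H|^2}{H^2}-\frac n{2t}, \tag{7}$$
$$\iint h^{p-2}|G|^2+\iint H^{q-2}|\nabla H|^2\le C_K\int A^p . \tag{8}$$

Inequality (7) is the Euclidean Li–Yau inequality [LY]. Indeed, $k=k_{Kt}$ satisfies $\partial_tk=K|\nabla k|^2/k-nk/(2t)$. Cauchy–Schwarz gives $|\nabla H|^2\le H\cdot\big((|\nabla k|^2/k)*f_t\big)$, and $\partial_tf_t\ge0$.

For the first term of (8), note that $H(t,y)\gtrsim\langle f_t\rangle_{B(y,\sqrt t)}$. Jensen's inequality for a negative power gives
$$h^{p-2}(t,y)\lesssim\langle(\eta^2+A_t^2)^{p/2-1}\rangle_{B(y,\sqrt t)}.$$
By Fubini's theorem,
$$\iint h^{p-2}|G|^2\lesssim\iint(\eta^2+A_t^2)^{p/2-1}\partial_t(A_t^2)\,dt\,dx\le\frac2p\int A^p .$$

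For the second term, define $\Psi$ by $\Psi(\eta^\nu)=0$ and $\Psi'(s)=s^{q-1}-\eta^{\nu(q-1)}$. Since $0<q-1\le1$, we have $\Psi(H)\ge0$ and $0\le\Psi'(H)\le(P_{Kt}A^\nu)^{q-1}$. Multiply the identity in (6) by $\Psi'(H)$ and integrate, noting that $H(\delta)=\eta^\nu$. This gives
$$K(q-1)\iint H^{q-2}|\nabla H|^2\le\iint P_{Kt}\big[(P_{Kt}A^\nu)^{q-1}\big]\,\partial_tf_t .$$
By Jensen's inequality, the first factor on the right is at most $(P_{2Kt}A^\nu)^{q-1}\le(\mathcal MA^\nu)^{q-1}$. So the right side is at most $\int(\mathcal MA^\nu)^{q-1}A^\nu\lesssim\int A^p$. This proves (8).

**Step 2: Itô's formula.** Put
$$z=(u^2+h^2)^{1/2},\qquad\varphi=z^r-h^r,\qquad\rho=h^{p-r}=H^{-\alpha},\qquad\Phi=\rho\varphi,\qquad\varpi=\rho z^{r-2}.$$
Since $p\le r$ and $1<r<2$,
$$z^{p-2}\le\varpi\le h^{p-2},\qquad\tfrac12\varpi u^2\le\Phi\le\varpi u^2,\qquad\Phi_u=r\varpi u,\qquad r(r-1)\varpi\le\Phi_{uu}\le r\varpi .$$
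Lemma 1 applies to $\Phi(U,h)$. We split the drift into four parts.

(a) By (5), the terms containing $\Phi_{uu}$ are at most $-c_0\varpi|\nabla U|^2+C\varpi|G|^2$, with $c_0>0$.

(b) We have $|\Phi_{uh}\nabla h|\le r\varpi(\alpha|U||\nabla H|/H+|\nabla h|)$ and $\varpi|\nabla h|^2\le\nu^{-2}H^{q-2}|\nabla H|^2$. So the term containing $\Phi_{uh}$ is at most
$$\frac{c_0}4\varpi|\nabla U|^2+C\varpi|G|^2+C_1\alpha^2\varpi U^2\frac{|\nabla H|^2}{H^2}+CH^{q-2}|\nabla H|^2,$$
where $C_1$ does not depend on $K$.

(c) By (7), the damping term and the derivative of $\rho$ satisfy
$$-\frac\beta{2t}U\Phi_u+\varphi\,\partial_t\rho\le-\frac{r\beta-\alpha n}{2t}\varpi U^2-\frac{\alpha K}2\varpi U^2\frac{|\nabla H|^2}{H^2}.$$
Fix $K=1+2C_1\alpha$. Then the last term absorbs the third term in (b).

(d) The remaining term is $\rho\varphi_h\partial_th=\Theta\,\partial_tH$, where
$$\Theta=\frac r\nu H^{q-1}\chi(U/h),\qquad\chi(s)=(1+s^2)^{r/2-1}-1\le0 .$$
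We have $\chi(0)=0$, $|\chi|\le1$, $|s\chi'(s)|\le1$ and $|\chi'(s)|^2\le(1+s^2)^{r/2-1}$. Hence $\Theta\in H^1(\mathbb R^n)$ for almost every $t$, and
$$|\nabla\Theta|\lesssim H^{q-2}|\nabla H|+H^{q/2-1}\varpi^{1/2}|\nabla U| .$$
Using (6) and $\Theta\le0$, we get
$$\int\Theta\,\partial_tH\le-K\int\nabla\Theta\cdot\nabla H\le\frac{c_0}4\int\varpi|\nabla U|^2+C\int H^{q-2}|\nabla H|^2 .$$

Add (a)–(d) and take expectations. The stochastic integral is a martingale because $|\Phi_u|\le C_\eta|U|$. Since $\Phi\ge0$, (8) gives
$$\mathbb E\iint z^{p-2}X^2\le\mathbb E\iint\varpi X^2\lesssim\mathbb E\int A^p,$$
uniformly in $\eta$. Finally $H\le\eta^\nu+P_{Kt}A^\nu$, so Fatou's lemma as $\eta\to0$ proves the proposition. ∎

### 3.2. From weighted energy to the square function

First we check that $[\![X]\!]<\infty$. Apply Lemma 1 to $\min(e^{|y|},R)\,U^2$, use Gronwall's lemma, and let $R\to\infty$. This gives $\mathbb E\iint e^{|y|}X^2<\infty$. Hence $\mathbb E\int e^{|x|}(\mathcal AX)^2<\infty$, and Hölder's inequality gives the claim.

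**A local energy inequality.** Fix $x$. Let $\zeta(t,y)$ be one of the two probability densities
$$k_t(x-y),\qquad t^{-n/2}\theta\big((y-x)/\sqrt t\big)^2 .$$
Here $\theta\in C_c^\infty(B(0,2))$ is positive on $\overline{B(0,1)}$ and $\int\theta^2=1$. Put $m(t)=\int\zeta U\,dy$ if $\beta=0$, and $m=0$ if $\beta>0$. Then, for a local martingale $M$,
$$d\!\int\!\zeta(U-m)^2+\frac\lambda4\int\!\zeta|\nabla U|^2dt\le C\int\!\Big[\Big(|\partial_t\zeta|+\frac{|\nabla\zeta|^2}\zeta\Big)(U-m)^2+\zeta|G|^2\Big]dt+dM. \tag{9}$$

For $\beta>0$ this follows from Lemma 1, (5) and Young's inequality. For $\beta=0$, write $\int\zeta(U-m)^2=\int\zeta U^2-m^2$ and use $d(m^2)\ge2m\,dm$. The drift of $m$ is $\int[U\partial_t\zeta-\nabla\zeta\cdot(a\nabla U+F)]$. Since $\int\partial_t\zeta=0$, the terms with derivatives of $\zeta$ add up to
$$\int\big[(U-m)^2\partial_t\zeta-2(U-m)\nabla\zeta\cdot(a\nabla U+F)\big],$$
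and (9) follows in the same way.

**The maximal function.** Let $N=\sup_t(P_tU^2)^{1/2}$. We show that
$$\|N\|_p\lesssim[\![X]\!]+[\![G]\!]. \tag{10}$$
Take the Gaussian $\zeta$. Then $|\partial_t\zeta|+|\nabla\zeta|^2/\zeta\lesssim t^{-1}(1+|y-x|^2/t)\zeta$. Integration by parts, using $(y-x)\zeta=-2t\nabla\zeta$, gives
$$\int\frac{|y-x|^2}t\,\zeta f^2\lesssim\int\zeta\,(f^2+t|\nabla f|^2).$$
Apply this to $f=U-m$, and use the Gaussian Poincaré inequality when $\beta=0$. The drift on the right of (9) is then at most $CP_t(X^2+|G|^2)(x)$. Lenglart's inequality with exponent $p/2$, integrated in $x$, gives
$$\Big\|\sup_t\Big(\int\zeta(U-m)^2\Big)^{1/2}\Big\|_p\lesssim[\![X]\!]+[\![G]\!].$$
If $\beta>0$, this is (10). If $\beta=0$, then $p>1$ and
$$m=P_tU(t)=\int_\delta^t\operatorname{div}P_s(\nabla U+a\nabla U+F)\,ds+\int_\delta^tP_s(\sigma\nabla U+g)\,dW.$$
Lemma 2 gives $\|\sup_t|m|\|_p\lesssim[\![X]\!]+[\![G]\!]$, and (10) follows.

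**A reverse Hölder inequality.** Now take the compactly supported $\zeta$, and write $B_t=B(x,2\sqrt t)$. Lenglart's inequality and (9) give
$$[\![X]\!]\lesssim[\![G]\!]+\Big\|\Big(\int\langle(U-m)^2\rangle_{B_t}\frac{dt}t\Big)^{1/2}\Big\|_p .$$
On the unit ball, compactness of $H^1\subset L^2$ gives $\|f\|_{L^2}^2\le\varepsilon\|\nabla f\|_{L^2}^2+C_\varepsilon\|f\|_{L^1}^2$. Rescale this, and use the $L^1$ Poincaré inequality when $\beta=0$. For every $\varepsilon>0$ we obtain
$$t^{-1}\langle(U-m)^2\rangle_{B_t}\le\varepsilon\langle X^2\rangle_{B_t}+C_\varepsilon\langle X\rangle_{B_t}^2 .$$
By change of aperture and $[\![X]\!]<\infty$, the $\varepsilon$-term can be absorbed. Thus
$$[\![X]\!]\lesssim[\![G]\!]+\|Y\|_p,\qquad Y(x)^2=\int\langle X\rangle_{B_t}^2dt . \tag{11}$$

**Conclusion.** Put $N'=N+(\mathcal MA^\nu)^{1/\nu}$. Since $\nu<p$, (10) gives $\|N'\|_p\lesssim[\![X]\!]+[\![G]\!]$. Also $\langle Z^2\rangle_{B_t}\lesssim N'(x)^2$. By Cauchy–Schwarz and Jensen,
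$$\langle X\rangle_{B_t}^2\le\langle Z^{p-2}X^2\rangle_{B_t}\langle Z^{2-p}\rangle_{B_t}\lesssim\langle Z^{p-2}X^2\rangle_{B_t}N'(x)^{2-p}.$$
Hölder's inequality, Fubini's theorem and Proposition 3 now yield
$$\|Y\|_p\lesssim\Big(\mathbb E\iint Z^{p-2}X^2\Big)^{1/2}\|N'\|_p^{1-p/2}\lesssim[\![G]\!]^{p/2}\big([\![X]\!]+[\![G]\!]\big)^{1-p/2}.$$
Together with (11) and Young's inequality, this proves (4). ∎

## 4. Proof of Theorem A for $p>2$ and $\beta>0$

In this section $G$ need only be square integrable on $\Omega\times[\delta,T]\times\mathbb R^n$. Fix $x$. For $K\ge1$ put
$$\zeta(t,y)=t^{-n/2}\Big(1+\frac{|y-x|^2}{Kt}\Big)^{-(n+\beta)/2}.$$
Then $\partial_t\zeta\le\frac\beta{2t}\zeta$ and $|\nabla\zeta|\le C(Kt)^{-1/2}\zeta$. Let
$$E=\int\zeta U^2,\qquad e=\int\zeta X^2,\qquad\gamma=\int\zeta|G|^2.$$
By Lemma 1, $dE=b\,dt+R\,dW$, where $R=2\int\zeta U(\sigma\nabla U+g)$. For every $\varepsilon>0$,
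$$b\le\int\zeta\Big[-2a\nabla U\cdot\nabla U+|\sigma\nabla U|^2-\frac{\beta U^2}{2t}+\varepsilon|\nabla U|^2+C_\varepsilon\Big(|G|^2+\frac{U^2}{Kt}\Big)\Big].$$
Since $\zeta U^2\in W^{1,1}$ and $\sigma_0$ is divergence free, $2\int\zeta U\sigma_0\nabla U=-\int U^2\sigma_0\nabla\zeta$. Cauchy–Schwarz therefore gives
$$|R|^2\le4E\int\zeta\Big[|\sigma_1\nabla U|^2+\varepsilon|\nabla U|^2+C_\varepsilon\Big(|G|^2+\frac{U^2}{Kt}\Big)\Big].$$
Choose $\varepsilon$ small and then $K$ large. By $(\mathrm{SP}_p)$, with $0/0=0$,
$$b+(p-2)\frac{|R|^2}{4E}\le-2ce+C\gamma,\qquad|R|^2\lesssim E(e+\gamma).$$

For $\eta>0$ put $Y=\eta+E+c\int_\delta^te$. Itô's formula gives
$$dY^{p/2}\le\tfrac p2Y^{p/2-1}\big[(-ce+C\gamma)\,dt+R\,dW\big].$$
Stop so that $Y$ and $\int\gamma$ are bounded. Put $I=\eta^{p/2}+\mathbb E\int Y^{p/2-1}\gamma$ and $S=\mathbb E\sup Y^{p/2}$. Taking expectations gives $\mathbb E\int Y^{p/2-1}e\lesssim I$. BDG then gives $S\lesssim I+S^{1/2}I^{1/2}$. Hence
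$$S\lesssim I\le\eta^{p/2}+S^{1-2/p}\Big(\mathbb E\Big(\int\gamma\Big)^{p/2}\Big)^{2/p}.$$
Absorb $S$, remove the stopping and let $\eta\to0$. We obtain
$$\mathbb E\,\mathcal AX(x)^p\lesssim\mathbb E\Big(\int e\,dt\Big)^{p/2}\lesssim\mathbb E\Big(\iint\zeta|G|^2\Big)^{p/2}. \tag{12}$$

It remains to integrate in $x$, which we do by the classical duality argument for $g_\lambda^*$ [St, Ch. IV]. Let $0\le\phi\in L^{(p/2)'}(\mathbb R^n)$. Since $\beta>0$, we have $\int\zeta\,\phi(x)\,dx\lesssim\inf_{B(y,\sqrt t)}\mathcal M\phi$. Therefore
$$\int\phi(x)\iint\zeta|G|^2\,dy\,dt\,dx\lesssim\int\mathcal M\phi\,(\mathcal AG)^2\lesssim\|\phi\|_{L^{(p/2)'}}\|\mathcal AG\|_{L^p(\mathbb R^n)}^2 .$$
So (12) implies (4). ∎

By uniqueness of solutions, the estimate localizes. For every stopping time $\tau$,
$$[\![X1_{t\le\tau}]\!]\lesssim[\![G1_{t\le\tau}]\!]. \tag{13}$$

## 5. Proof of Theorem A for $p>2$ and $\beta=0$

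### 5.1. Smoothed data

The next result needs only (SP).

**Proposition 4.** *Let $p>2$, and let $w$ solve (3) with $\beta=0$ and data $G'=(F',g')$. Suppose $|G'(t)|^2\le P_t(\Gamma(t)^2)$ for a progressively measurable, square integrable $\Gamma$. Then $[\![\nabla w]\!]\lesssim[\![\Gamma]\!]$.*

*Proof.* Let $\tau$ be the first time at which $\|w(t)\|_{L^2}^2+\int_\delta^t(\|\nabla w\|_{L^2}^2+\|\Gamma\|_{L^2}^2)$ reaches a given level, or $T$ if it never does. It suffices to prove the bound up to $\tau$, uniformly in the level.

Put $J^2=(|\nabla w|^2+|G'|^2)1_{t\le\tau}$ and $\psi=\min(|w|,R)$. For $2\le\ell\le p$ define
$$N_\ell=\sup_{t\le\tau}\big(P_t(\psi^{\ell-2}w^2)\big)^{1/\ell},\qquad D_\ell=\Big(\int P_t(\psi^{\ell-2}J^2)\,dt\Big)^{1/\ell},$$
$$V_\ell=\Big(\int\big(P_t(\psi^{\ell-2}|w|J)\big)^2dt\Big)^{1/2}.$$
Hölder's inequality gives
$$V_\ell\le(N_\ell D_\ell)^{\ell/2},\qquad D_\ell\le\max(D_2,D_p). \tag{14}$$

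Define $\Phi_\ell$ by $\Phi_\ell''(s)=\min(|s|,R)^{\ell-2}$ and $\Phi_\ell(0)=\Phi_\ell'(0)=0$. Then $\Phi_\ell(w)\simeq\psi^{\ell-2}w^2$ and $|\Phi_\ell'(w)|\le\psi^{\ell-2}|w|$. Apply Lemma 1 with the weight $k_t(x-\cdot)$, and use (5):
$$\begin{aligned}P_t\Phi_\ell(w)+\frac\lambda4\int_\delta^tP_s(\psi^{\ell-2}|\nabla w|^2)\,ds\le{}&C\int_\delta^tP_s(\psi^{\ell-2}|G'|^2)\,ds\\&+\int_\delta^t\operatorname{div}P_s\big[\Phi_\ell'(w)(\nabla w+a\nabla w+F')\big]ds\\&+\int_\delta^tP_s\big[\Phi_\ell'(w)(\sigma\nabla w+g')\big]dW.\end{aligned} \tag{15}$$

*Finiteness.* Because of the stopping and because $t\ge\delta$, both $N_2$ and $D_2$ are bounded, and $\|D_2\|_2<\infty$. For fixed $x$, (15) with $\ell=2$, BDG and absorption give
$$\mathbb EN_2^2\lesssim\mathbb ED_2^2+\delta^{-1/2}\,\mathbb E\int P_{2s}(|w|J)\,ds.$$
Hence $\|N_2\|_2<\infty$. Since $N_\ell^\ell\le R^{\ell-2}N_2^2$ and $D_\ell^\ell\le R^{\ell-2}D_2^2$, all the norms $\|N_\ell\|_p$ and $d_\ell:=\|D_\ell\|_p$ are finite.

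*The maximal functions.* For $2\le\ell<p$, apply Lemma 2 with $q=p/\ell$ to (15). With (14), this gives $\|N_\ell\|_p^\ell\lesssim d_\ell^\ell+(\|N_\ell\|_pd_\ell)^{\ell/2}$. Thus
$$\|N_\ell\|_p\lesssim d_\ell\le d_2+d_p. \tag{16}$$

*The bound for $d_p$.* Apply Lemma 1 to $\Phi_p(w)$ without a weight, and take expectations. With $\ell=\max(2,p-2)<p$,
$$d_p^p\lesssim\mathbb E\int_\delta^\tau\!\!\int\psi^{p-2}P_t\Gamma^2=\mathbb E\int_\delta^\tau\!\!\int P_{t/2}(\psi^{p-2})\,P_{t/2}\Gamma^2\lesssim\mathbb E\int N_\ell^{p-2}(\mathcal S\Gamma)^2 .$$
By (16), $d_p^p\lesssim(d_2+d_p)^{p-2}[\![\Gamma]\!]^2$. Hence
$$d_p\lesssim[\![\Gamma]\!]+d_2^{1-2/p}[\![\Gamma]\!]^{2/p}. \tag{17}$$
The constants and $d_2$ do not depend on $R$. By monotone convergence, (17) also holds for $R=\infty$, that is, for $\psi=|w|$. We use this value from now on.

*The bound for $d_2$.* Write
$$|w|J=(|w|^{p-2}J^2)^{1/p}\,(J^2)^{1/2-1/p}\,(|w|^{4/p})^{1/2}.$$
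Hölder's inequality gives $V_2\le D_pD_2^{1-2/p}N_2^{2/p}$. By (16), $\|V_2\|_{p/2}\lesssim d_pd_2$. Also $P_t|G'|^2\le P_{2t}\Gamma^2$. So (15) with $\ell=2$ and Lemma 2 give
$$d_2^2\lesssim[\![\Gamma]\!]^2+d_pd_2 .$$
Thus $d_2\lesssim[\![\Gamma]\!]+d_p$. Now (17) and Young's inequality give $d_2\lesssim[\![\Gamma]\!]$. ∎

### 5.2. Reduction to smoothed data

Let $U$ solve (3) with $\beta=0$. For $0<\varepsilon\le\frac12$ put $Q=P_{\varepsilon t}$. Let $v$ be the variational solution of
$$dv=\big[\operatorname{div}(a\nabla v+F)-t^{-1}Qv\big]dt+(\sigma\nabla v+g)\,dW,\qquad v(\delta)=0.$$
It exists because $t^{-1}Q$ is uniformly bounded on $L^2$ for $t\ge\delta$. We have
$$-t^{-1}Qv=-t^{-1}v+\operatorname{div}F_1,\qquad F_1=-\frac1t\int_0^{\varepsilon t}P_s\nabla v(t)\,ds .$$
So $v$ solves (3) with $\beta=2$ and data $(F+F_1,g)$. By Jensen's inequality, $P_t|F_1|^2\le2^{n/2}\varepsilon^2P_{2t}|\nabla v|^2$. Hence (13) gives
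$$[\![\nabla v\,1_{t\le\tau}]\!]\le C[\![G]\!]+C\varepsilon[\![\nabla v\,1_{t\le\tau}]\!],$$
with $C$ independent of $\varepsilon$.

Choose $\tau$ so that $\int_\delta^\tau\|\nabla v\|_{L^2}^2$ is bounded. Then $\mathcal A(\nabla v\,1_{t\le\tau})\in L^2\cap L^\infty$, so the left side is finite. Fix $\varepsilon$ small, absorb the last term and remove the stopping. This gives $[\![\nabla v]\!]\lesssim[\![G]\!]$.

Next,
$$d(Qv)=\big[\operatorname{div}Q(\varepsilon\nabla v+a\nabla v+F)-t^{-1}Q^2v\big]dt+Q(\sigma\nabla v+g)\,dW,$$
and $(Q-Q^2)v=-\operatorname{div}\int_{\varepsilon t}^{2\varepsilon t}P_s\nabla v(t)\,ds$. Therefore $w=U-v+Qv$ solves (3) with $\beta=0$ and data
$$F'=Q(\varepsilon\nabla v+a\nabla v+F)-aQ\nabla v-\frac1t\int_{\varepsilon t}^{2\varepsilon t}P_s\nabla v(t)\,ds,$$
$$g'=Q(\sigma\nabla v+g)-\sigma Q\nabla v .$$
Since $k_s\le\varepsilon^{-n/2}k_t$ for $\varepsilon t\le s\le t$, we have $|G'|^2\lesssim P_t(|\nabla v|^2+|G|^2)$. Proposition 4 gives $[\![\nabla w]\!]\lesssim[\![G]\!]$. Finally,
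$$[\![\nabla U]\!]\lesssim[\![\nabla w]\!]+[\![\nabla v]\!]\lesssim[\![G]\!].$$
This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

We return to equation (1), with one Brownian motion $W$ and $F=0$.

### 6.1. The range of $(p,\beta)$

Let $a=I$ and $\sigma=0$.

If $\beta<0$, take $g=\varepsilon^{-1/2}1_{[\varepsilon,2\varepsilon]}(t)k_{1+t}$. Then $\|g\|_{T^p_\beta}\lesssim\varepsilon^{-\beta/2}\to0$ as $\varepsilon\to0$. But $u(t)=\xi k_{1+t}$ for $t\ge2\varepsilon$, with $\xi$ standard normal. So the left side of (2) stays bounded below.

If $\beta\ge0$, take $g=1_{[1,2]}(t)k_t$, which lies in $T^p_\beta$. Then $u(t)=(W_2-W_1)k_t$ for $t\ge2$. For $|x|\ge1$,
$$\int_{4|x|^2}^{8|x|^2}\langle|\nabla k_t|^2\rangle_{B(x,\sqrt t)}\frac{dt}{t^\beta}\gtrsim|x|^{-2(n+\beta)}.$$
So the left side of (2) is infinite when $p(n+\beta)\le n$. This proves part 1.

### 6.2. The parabolicity condition

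We construct a noise that dilates a subsolution by a random factor.

**The profile.** Let $m=3+\lfloor\sqrt n\rfloor$ and $\phi(y)=(1-|y|^2)_+^m$, which is $C^2$. Where $s=1-|y|^2>0$,
$$\Delta\phi=s^{m-2}\big[4m(m-1)-2m(n+2m-2)s\big].$$
Computing a discriminant shows that
$$\Delta\phi+\kappa\phi\ge0\qquad\text{for }\kappa=\frac{m(n+2m-2)^2}{4(m-1)}.$$
Put $c_n=n^2/(4\kappa)$. Then $0<c_n<1$ and $c_n\to1$. By the hypothesis on $\mu$, we can fix $\theta>0$ with
$$\mu-1<2\theta<c_n(p-2). \tag{18}$$

**The coefficients.** For $t\ge1$ let $L$ solve
$$d\log L=-\tfrac n2L^{-2}dt+L^{-1}dW,\qquad L_1=1,$$
and put $\tau(t)=\int_1^tL^{-2}ds$. Then $\log L=M-n\tau/2$, where $M$ is a local martingale with quadratic variation $\tau$.

On the event that $\tau$ is bounded during the lifetime of $\log L$, the process $\log L$ converges to a finite limit. The lifetime is then infinite and $\tau(\infty)=\infty$, a contradiction. So for each $N>0$, $\tau$ almost surely reaches $N$ at a finite stopping time $\vartheta$ before explosion. By Novikov's criterion, $\mathbb Ee^{cM_\vartheta}=e^{c^2N/2}$ for all real $c$.

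For $1<t\le\vartheta$ set
$$\sigma(t,y)=-\frac y{L_t}1_{|y|<L_t},\qquad a=\theta I+\tfrac12\sigma\otimes\sigma .$$
At all other times set $a=I$ and $\sigma=0$. Since $|\sigma|\le1$, we have $2a\xi\cdot\xi-\mu|\sigma\cdot\xi|^2\ge\lambda|\xi|^2$ with $\lambda=\min(2,2\theta-\mu+1)>0$. The bounds on the coefficients do not depend on $N$.

**The subsolution.** On $[1,\vartheta]$ put $v=e^{-\theta\kappa\tau(t)}\phi(y/L_t)$, and write $D=y\cdot\nabla$. Itô's formula gives
$$dv=L^{-2}\big[-\theta\kappa v+\tfrac n2Dv+\tfrac12D^2v\big]dt-L^{-1}Dv\,dW.$$
Since $v$ is supported in $|y|\le L$, we have $\sigma\cdot\nabla v=-L^{-1}Dv$ and $\operatorname{div}((\sigma\otimes\sigma)\nabla v)=L^{-2}(nDv+D^2v)$. Hence
$$dv=\big[\operatorname{div}(a\nabla v)-f\big]dt+\sigma\cdot\nabla v\,dW,\qquad f=\theta(\Delta v+\kappa L^{-2}v)\ge0 .$$
Moreover,
$$\mathbb E\|v(\vartheta)\|_{L^2}^p=\|\phi\|_{L^2}^p\,e^{-p\theta\kappa N}\,\mathbb EL_\vartheta^{np/2}=\|\phi\|_{L^2}^p\exp\Big(pN\Big[\frac{n^2(p-2)}8-\theta\kappa\Big]\Big).$$
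By (18), this tends to infinity with $N$.

**Comparison.** Take $g=1_{[0,1]}(t)k_{1+t}$. Then $u(1)=W_1k_2$. For $t\ge1$ we have $u=W_1\tilde u$, where $\tilde u$ solves the homogeneous equation with $\tilde u(1)=k_2$. Choose $c>0$ with $k_2\ge c\phi$.

Let $\Phi$ be convex and $C^2$, with bounded second derivative, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Apply Lemma 1 to $\Phi(cv-\tilde u)$. By (SP) and $f\ge0$, the process $\int\Phi(cv-\tilde u)$ is a nonnegative local supermartingale starting at $0$. So it vanishes, and $\tilde u\ge cv\ge0$ on $[1,\vartheta]$.

Since $v$ is independent of $W_1$, it follows that $\mathbb E\sup_t\|u(t)\|_{L^2}^p\to\infty$ as $N\to\infty$. On the other hand, Itô's formula for $\|u\|_{L^2}^2$, BDG and absorption give
$$\mathbb E\sup_t\|u(t)\|_{L^2}^p\le C_p\,\mathbb E\Big(\int_0^\infty\big(\|\nabla u\|_{L^2}^2+\|g\|_{L^2}^2\big)\,dt\Big)^{p/2}.$$
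The datum $g$ does not depend on $N$. By monotone convergence, for every $j$ there are therefore finite $N_j,T_j,R_j$, with $T_j\ge1$, such that the solution for $N=N_j$ satisfies
$$\mathbb E\|\nabla u\|^p_{L^2((0,T_j)\times B(0,R_j))}\ge j\,\|g\|_{L^2(\mathbb R_+\times\mathbb R^n)}^p . \tag{19}$$

**One pair of coefficients.** Choose $0<\varepsilon_j\le1/(2R_j)$ small enough that $[1,2]$ contains disjoint intervals $I_j=[t_j,t_j+\varepsilon_j^2T_j]$. On $I_j$ use the $j$-th coefficients, in the variables $s=(t-t_j)/\varepsilon_j^2$ and $y/\varepsilon_j$, built from the Brownian motion $\varepsilon_j^{-1}(W_{t_j+\varepsilon_j^2s}-W_{t_j})$. Outside these intervals put $a=I$ and $\sigma=0$.

Let $g_j(t,y)=\varepsilon_j^{-1}g(s,y/\varepsilon_j)$, which is supported in $I_j$. The corresponding solution $u_j$ vanishes before $t_j$ and equals the rescaled solution on $I_j$. The two sides of (19) scale in the same way. Hence
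$$\mathbb E\|\nabla u_j\|_{T^p_\beta}^p\gtrsim\mathbb E\|\nabla u_j\|^p_{L^2((1,2)\times B(0,1/2))}\ge j\,\|g_j\|_{L^2}^p\gtrsim j\,\|g_j\|_{T^p_\beta}^p .$$
The last step holds because $g_j$ is supported in $1\le t\le2$, so both the $L^2$ and the $L^\infty$ norm of its conical square function are at most $C\|g_j\|_{L^2}$. Since $j$ is arbitrary, (2) fails. ∎
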